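\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ME}{ME}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Dec}{D}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Airy}{Airy}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ps}{\mathsf p}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Superposition and decimation of $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When does a selection from the ordered eigenvalues of one or two
$\beta$-ensembles form another $\beta$-ensemble? Forrester and Rains treated
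alternate eigenvalues at $\beta=1$. We prove that, for each $r\ge2$, keeping
every $r$th eigenvalue in a union of classical ensembles with
$\beta=2(r-1)/r$ and $\beta=2/r$ gives an ensemble with $\beta=2(r-1)$. The
case $r=2$ is the known relation between orthogonal and unitary ensembles.
For a single ensemble, with any $\beta$ and any measurable weight, we show
that a proper selection of $n\ge3$ eigenvalues can form a $\beta'$-ensemble
only if their ranks have a constant spacing $r$ and $(\beta,\beta')=(2/r,2r)$.
We then classify the weights for which every $r$th eigenvalue does form an
ensemble, provided $n\ge 3r-2$. The list contains new families.
\end{abstract}

\section{Introduction}

A random matrix ensemble with orthogonal, unitary or symplectic symmetry has
an eigenvalue density proportional to
\begin{equation}\label{ME}
\prod_{i=1}^N f(x_i)\,|\Delta(x)|^\beta,\qquad
\Delta(x)=\prod_{i<j}(x_j-x_i),
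\end{equation}
with $\beta=1,2$ or $4$. The formula makes sense for all $\beta>0$, and we
denote the resulting law by $\ME_{\beta,N}(f)$. By a weight we mean any
measurable $f\ge0$ with $0<\int f(x)(1+|x|)^{\beta(N-1)}dx<\infty$, which is
the condition for \eqref{ME} to be normalizable. The circular ensemble
$\CE_{\beta,N}$ has density proportional to
$\prod_{j<k}|e^{ix_k}-e^{ix_j}|^\beta$. For the Gaussian, Laguerre and Jacobi
weights, and on the circle, there are matrix models at every $\beta$
\cite{DE,KN}.

Two operations connect different values of $\beta$. The superposition
$M\cup M'$ is the union of independent samples from $M$ and $M'$. The
decimation $\Dec_r(M)$ keeps the $r$th largest eigenvalue, the $2r$th largest,
and so on. On the circle, with $rn$ eigenvalues, $\alt_r(M)$ keeps every $r$th
one from a uniformly chosen start. The oldest relations are
\begin{equation}\label{old}
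\alt_2(\CE_{1,n}\cup\CE_{1,n})=\CE_{2,n},\qquad
\alt_2(\CE_{1,2n})=\CE_{4,n}.
\end{equation}
The first was conjectured by Dyson \cite{Dy} and proved by Gunson \cite{Gu},
and the second is due to Mehta and Dyson \cite{MD}. Forrester and Rains
\cite{FR} studied both on the line, and showed that among differentiable
weights they single out the classical ones. Later work at $\beta=1$ gave
matrix derivations \cite{FR2} and analogues for singular values \cite{BF}.

Forrester \cite{Fo} extended the second relation to every $r$. For the
classical weights he proved that
\begin{equation}\label{Fo}
\Dec_r(\ME_{2/r,\,rn+r-1}(f))=\ME_{2r,n}(g)
\end{equation}
with $g$ again classical, together with circular versions and versions for
$rn$ eigenvalues. Two questions remain. The first is whether the superposition
relation also belongs to a family. (Unions of several orthogonal ensembles have
been examined numerically from this point of view in \cite{Bh}.) The second is
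whether there are decimation relations other than Forrester's. The
classification in \cite{FR} rests on determinants, which are not available at
$\beta=2/r$ for $r>2$.

Our answer to the first question is to superimpose ensembles with
\emph{different} values of $\beta$, whose sum is $2$. On the circle it reads
\begin{equation}\label{circ}
\alt_r\big(\CE_{2(r-1)/r,\,n}\cup\CE_{2/r,\,(r-1)n}\big)=\CE_{2(r-1),\,n}.
\end{equation}
Theorem \ref{main1} gives this and its Gaussian, Laguerre and Jacobi forms.
The second question is the subject of Theorem \ref{main2}, in which $\beta$,
the weight and the ranks of the retained eigenvalues are all unknown at the
outset. Ranks and exponents are determined whenever $n\ge3$ eigenvalues are
kept. For every $r$th eigenvalue, the weights are determined when $n\ge3r-2$.
We do not settle the weights for smaller $n$ (for $r=2$ see \cite{FR}), and we
prove no converse to Theorem \ref{main1}.

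Several ideas are borrowed. The plan of Section \ref{s:cont} (analytic
continuation, a cancellation at a root of unity, and a degree count) is that of
\cite{Fo}. The additional ingredient is a cancellation that mixes two kinds of
particle. The three exponents in \eqref{circ} are related in the same way as
the parameters of the Nakajima--Yoshioka blow-up equations, whose form for
conformal blocks is given in \cite{BFL,BS}. Section \ref{s:ode} uses the
standard loop equations, and a residue modelled on the screening integrals of
Dotsenko and Fateev \cite{DF}. No result from conformal field theory is used in
the proofs.

Throughout, $m=r-1$.

\section{Continuation in one eigenvalue}\label{s:cont}

Fix $r\ge2$. We consider particles of two types, and put
$$
\theta_1=m/r,\qquad \theta_2=1/r .
$$
Recall that the Gaussian binomial coefficient $\qb Ml_\omega$ is the sum of
$\omega^{i(S)}$ over the $l$-element subsets $S$ of $\{1,\dots,M\}$, where
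$i(S)$ counts the pairs $j<k$ with $j\notin S$ and $k\in S$. If each index has
a type, let $i_c(S)$ count the pairs of this kind in which both indices have
type $c$.

\begin{lem}\label{phase}
Let $\omega$ be a primitive $r$th root of unity.

(a) For any assignment of types to $1,\dots,M$,
$$
\sum_{|S|=r,\ M\in S}\omega^{i_2(S)-i_1(S)}=
\begin{cases}1,&r\mid M,\\0,&\text{otherwise.}\end{cases}
$$

(b) For $M,p\ge0$ and $c_l=(-1)^{l-p}\omega^{\binom{l-p+1}2}\qb lp_\omega$,
we have $\sum_{l\ge p}c_l\,\omega^{M-l}\qb Ml_\omega=\delta_{M,p}$.
\end{lem}

\begin{proof}
(a) Let $M_c$ indices have type $c$. Without the condition $M\in S$ the sum is
$$
\sum_{l_1+l_2=r}\qb{M_1}{l_1}_{1/\omega}\qb{M_2}{l_2}_\omega
=\sum_{l_1+l_2=r}\omega^{-l_1(M_1-l_1)}\qb{M_1}{l_1}_{\omega}\qb{M_2}{l_2}_\omega .
$$
Since $-l_1\equiv l_2 \pmod r$, the $q$-Vandermonde formula identifies this
with $\qb Mr_\omega$. Subtracting the same sum for $M-1$ leaves
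$$
\omega^{M-r}\qb{M-1}{m}_\omega=\omega^M\prod_{i=1}^m\frac{1-\omega^{M-i}}{1-\omega^i},
$$
which has the stated value.

(b) For $M<p$ every term vanishes. Otherwise, by the $q$-binomial theorem, the
sum is
$$
\omega^{M-p}\qb Mp_\omega\sum_j(-1)^j\omega^{\binom j2}\qb{M-p}j_\omega
=\omega^{M-p}\qb Mp_\omega\prod_{i=0}^{M-p-1}(1-\omega^i)=\delta_{M,p}.
$$
\end{proof}

Let $\sigma(x)=x$ when we work on $(0,1)$, and $\sigma(x)=2\sin(x/2)$ when we
work with angles. A configuration $X$ of particles with types $c(x)$ is given
the weight
$$
W(X)=\prod_{x\in X}f_{c(x)}(x)
\prod_{\substack{\{x,x'\}\subset X\\ c(x)=c(x')}}|\sigma(x-x')|^{2\theta_{c(x)}} .
$$
The density of a superposition, in ordered variables, is proportional to the
sum of $W$ over all assignments with $N_c$ particles of type $c$. We put
$N=N_1+N_2$. The choice $N_1=0$ gives a single ensemble.

Call a configuration with some marked particles \emph{admissible} if it has $p$
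particles before the first marked one, $m$ between consecutive marked ones, and
$q$ after the last. On the full circle we require instead $m$ particles on each
arc. Let $P(y_1,\dots,y_n)$ be $W$ summed over types and integrated over the
admissible configurations with marked particles at the $y_j$. This symmetric
function is the decimated density, up to a constant.

Call $(p,A)$ an \emph{edge pair} if
\begin{equation}\label{edge}
p=m,\ A>-1,\qquad\text{or}\qquad 0\le p<m,\ A=-p/r .
\end{equation}

\begin{prop}\label{cont}
Let $n\ge2$. In each of the following cases,
$$
P(y)\propto\prod_j g(y_j)\prod_{j<k}|\sigma(y_k-y_j)|^{\beta'} .
$$
\begin{itemize}
\item[(I)] On $(0,1)$: $N_1=0$ and $f_2=x^A(1-x)^B$, with $(p,A)$ and $(q,B)$
edge pairs. Then $g=x^{rA+2p}(1-x)^{rB+2q}$ and $\beta'=2r$.
\item[(II)] On $(0,1)$: $p=q=m$, $(N_1,N_2)=(n+\eta,\,m(n+1)-\eta)$ with
$\eta\in\{0,1\}$, and $f_c=x^{a+\theta_c-1}(1-x)^{b+\theta_c-1}$ with
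$a,b>-1/r$. Then $g=x^{ra+m-1}(1-x)^{rb+m-1}$ and $\beta'=2m$.
\item[(III)] On $(0,2\pi)$: $N_1=0$, $p=q=m$ and $f_2=\sigma(x)^Ae^{\gamma x}$,
with $A>-1$, $\gamma\in\R$. Then $g=\sigma(x)^{rA+2m}e^{r\gamma x}$ and
$\beta'=2r$.
\item[(IV)] On the full circle: $(N_1,N_2)=(n,mn)$ and $f_1=f_2=1$. Then $g=1$
and $\beta'=2m$.
\end{itemize}
\end{prop}

\begin{proof}
In (II) the integrals are analytic in $a$ and $b$, so we may assume
$a,b\ge1$. Fix distinct $y_2,\dots,y_n$ and write $P(y)=P(y,y_2,\dots,y_n)$.
These fixed points cut the domain into intervals, which we call gaps. In (IV)
we lift points and gaps periodically to $\R$.

\emph{Continuation.} Let $\mathcal X$ be the set of admissible configurations
of $N-r$ particles with marked particles $y_2,\dots,y_n$. Let $v$ be one of
these marked points. In (I)--(III) we also allow $v=0$ if $p=m$. For
$0<s_1<\dots<s_m<s_r=1$, put $t_i=v+s_i(y-v)$ and $T=\{t_1,\dots,t_r\}$, and
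define
\begin{equation}\label{Fv}
F_v(y)=(y-v)^m\sum_{\rm types}\int_{\mathcal X}dX\int ds_1\cdots ds_m\;W(X\cup T).
\end{equation}
For fixed $X$ and $s$, each factor of $W$ is a positive analytic function of
$y$ just to the right of $v$, and in \eqref{Fv} we take its continuation to the
upper half plane. By dominated convergence, $F_v$ is holomorphic there and
continuous up to the gaps adjacent to $v$. We claim that $F_v=P$ on these gaps.

Let $y$ lie in the gap to the right of $v$. A particle $x\in X$ with $v<x<t_i$,
of the same type $c$ as $t_i$, contributes the phase $e^{-2\pi i\theta_c}$.
With $\omega=e^{-2\pi i/r}$, this is $\omega$ for $c=2$ and $\omega^{-1}$ for
$c=1$. There are no other phases, and $(y-v)^mds=dt$. Now fix the union
$X\cup T$ with its types, and suppose that it has $M$ particles in $(v,y]$. The
set $T$ can be any $r$ of these which include the last. By Lemma
\ref{phase}(a), the union is counted once if $r\mid M$, and not at all
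otherwise. The gap holds fewer than $2r$ particles, so only $M=r$ survives.
These are exactly the admissible configurations with $y$ also marked. Hence
$F_v(y)=P(y)$.

Suppose that $v$ is marked, and that $k_c$ of the $r+1$ particles
$v,t_1,\dots,t_r$ have type $c$. Their mutual interactions, together with the
prefactor in \eqref{Fv}, contain $y-v$ to the power
$$
m+\theta_1k_1(k_1-1)+\theta_2k_2(k_2-1)=2m+(k_1-1)(k_1-2).
$$
This is an even integer, and it is at least $\beta'$ (if $N_1=0$ it equals
$2r$). Thus $F_v(y)=O(|y-v|^{\beta'})$ near $v$, and these factors produce no
phase when $y$ passes to the left of $v$. The preceding argument then applies
in the gap on the left, with $\bar\omega$ in place of $\omega$ and the
particles read from right to left. This proves the claim.

Neighbouring $F_v$ have the same boundary values on a gap, so all the $F_v$ are
a single function $F$. Put $R=F/g$, with $g$ continued to the upper half plane.
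Then $R$ is real on the gaps and is $O(|y-y_j|^{\beta'})$ near $y_j$.

\emph{The endpoints.} Let $T$ contain $l_c$ particles of type $c$. In (I) with
$p=m$, and in (II), each term of $F_0$ is a power of $y$ times a function that
is bounded near $0$ and positive for $y<0$. The exponent is $rA+2m$ in (I). In
(II) it is
$$
m+\sum_c\big(l_c(a+\theta_c-1)+\theta_cl_c(l_c-1)\big)=ra+m-1+(l_1-1)^2 .
$$
So $R$ is bounded near $0$ and real on $(-\infty,0)$.

In (I) with $p<m$, we use instead
$$
F_0(y)=\sum_{l=p}^{p+m}c_l\,y^l\int_{\mathcal X_l}dX
\int_{0<s_1<\dots<s_l<1}ds\;W(X\cup\{s_1y,\dots,s_ly,y\}).
$$
Here $c_l$ is as in Lemma \ref{phase}(b) with $\omega=e^{-2\pi i/r}$, and
$\mathcal X_l$ differs from $\mathcal X$ in having $p+m-l$ particles in the
first gap. For $y$ in that gap, a union with $M$ particles in $(0,y)$ is
counted $\sum_lc_l\omega^{M-l}\qb Ml_\omega=\delta_{M,p}$ times. Hence again
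$F_0=F$. As $A=-p/r$, the $l$th term contains $y$ to the power
$l+(l+1)(l-p)/r\ge p$. Also $c_l$ is a real multiple of
$e^{-\pi i(l+1)(l-p)/r}$, because $\qb lp_\omega$ is a real multiple of
$e^{-\pi ip(l-p)/r}$. Each term is therefore real for $y<0$. Since $g$ has
exponent $p$ at $0$, we reach the same conclusion for $R$. In (I) and (II), the
symmetry $x\mapsto1-x$ now shows that $R$ is also bounded near $1$ and real on
$(1,\infty)$.

In (III), both $F_0$ and $g$ contain the power $y^{rA+2m}$, so $R$ is bounded
near $0$. Let $y<0$, with $y+2\pi$ in the last gap. The phases of this power
cancel in $R$. The remaining phases come from the particles of $X$ in
$(y+2\pi,2\pi)$, and Lemma \ref{phase}(a) applies to them. Shifting by $2\pi$
multiplies both $\prod_ie^{\gamma t_i}$ and $e^{r\gamma y}$ by
$e^{2\pi r\gamma}$. Thus $R(y)=P(y+2\pi)/g(y+2\pi)$, and $R$ is
$2\pi$-periodic. In (IV), periodicity follows from that of $P$.

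In all four cases, Schwarz reflection and the removal of bounded singularities
show that $R$ is entire.

\emph{Growth on the interval.} Take $v=y_2$ and let $|y|\to\infty$. The
integrand of \eqref{Fv} is bounded by a constant times
$$
W(X)\,|y|^{\sum_c\theta_cl_c(l_c-1)}\prod_{i=1}^r
|f_{c(t_i)}(t_i)|\,(1+|t_i|)^{2\theta_{c(t_i)}(N_{c(t_i)}-l_{c(t_i)})}.
$$
Each factor of the product has integrable singularities and grows like a
nonnegative power of $|t_i|$. In (I) this holds because $N-r>p+q$,
$A+2p/r\ge0$ and $B+2q/r\ge0$. The integral of the factor over $s_i$ is
therefore bounded by the same power of $|y|$. Write $\deg x^A(1-x)^B=A+B$. Each
term of $F$ is then $O(|y|^\kappa)$, with
$$
\kappa=m+\sum_c\big(l_c\deg f_c+\theta_cl_c(2N_c-l_c-1)\big).
$$
In (I), $\kappa=r(A+B)+2N-2=\deg g+2r(n-1)$. In (II), with $l_1=1+j$ and
$l_2=m-j$,
$$
\kappa=\deg g+2m(n-1)-j(j+1-2\eta)\le\deg g+2m(n-1).
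$$
So $R$ is a polynomial of degree at most $\beta'(n-1)$.

\emph{Growth on the circle.} Take $v=y_2$, $0\le\operatorname{Re}y\le2\pi$ and
$Y=\operatorname{Im}y\ge1$. We have
$|\sigma(z)|\le2e^{|\operatorname{Im}z|/2}$. In (III) the $t_i$ stay away from
$2\pi\Z$, so also $|\sigma(t_i)|\asymp e^{\operatorname{Im}t_i/2}$. The
integrand is thus at most $CW(X)e^{YL(s)}$, with $L$ affine in $s$. At a vertex
of the simplex, the last $k$ of the $s_i$ equal $1$ and the rest equal $0$,
where $1\le k\le r$. If $k_c$ of these $k$ particles have type $c$, then
$$
L=kA/2+\sum_c\theta_ck_c(N_c-k_c),
$$
with $A=0$ in (IV). In (III) this increases with $k$, since $N\ge3r-1$, and at
$k=r$ it equals $(rA+2m)/2+r(n-1)$. In (IV), the Cauchy--Schwarz inequality
gives $\sum_c\theta_ck_c^2\ge mk^2/r^2$, so
$L\le m(k/r)(n-k/r)\le m(n-1)$. In both cases
$R=O(Y^me^{\beta'(n-1)Y/2})$. So $R$ is a trigonometric polynomial of degree at
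most $\beta'(n-1)/2$.

In every case the zeros at $y_2,\dots,y_n$ exhaust the degree, and
$R(y)\propto\prod_{j\ge2}\sigma(y-y_j)^{\beta'}$. The ratio of the two sides in
the proposition is therefore independent of $y_1$. Being symmetric, it is
constant.
\end{proof}

\section{Coalescing eigenvalues}\label{s:coal}

We now begin the converse. Let $x_1<\dots<x_N$ have law $\ME_{\beta,N}(f)$,
choose ranks $i_1<\dots<i_n$, and put
$$
y_j=x_{i_j},\qquad p=i_1-1,\qquad q=N-i_n .
$$
The hypothesis to be studied is
\begin{equation}\label{hyp}
(y_1,\dots,y_n)\text{ has law }\ME_{\beta',n}(g),\qquad 3\le n<N .
\end{equation}

\begin{prop}\label{rigid}
If \eqref{hyp} holds, then the differences $i_{j+1}-i_j$ all equal one integer
$r\ge2$, and $\beta=2/r$, $\beta'=2r$. After a change on a null set, $f$ and
$g$ are positive and smooth on an open interval $J=(x_-,x_+)$ and vanish
elsewhere.
\end{prop}

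\begin{proof}
The density of $y$ is proportional to $\prod_jf(y_j)\,\Delta(y)^\beta I(y)$,
where
$$
I(y)=\int\prod_if(t_i)\,|\Delta(t)|^\beta\prod_{i,j}|t_i-y_j|^\beta\,dt
$$
and the deleted eigenvalues $t_i$ range over the region prescribed by the
ranks. The function $I$ is continuous on $y_1\le\dots\le y_n$. It is positive
when the $y_j$ are distinct density points of $S=\{f>0\}$. Hence $\{g>0\}=S$ up
to a null set. With $h$ a constant multiple of $g/f$, we get
\begin{equation}\label{fact}
I(y)=\Delta(y)^{\beta'-\beta}\prod_jh(y_j)
\end{equation}
for almost all ordered $y\in S^n$.

Let $\Sigma$ be the closed support of $f\,dx$, with infimum $x_-$ and supremum
$x_+$. Fixing generic $y_2,\dots,y_n\in S$ as near to $x_+$ as we please, we
see that $h$ has a continuous positive version on $\Sigma\cap J$. By
continuity, \eqref{fact} holds for all $y_1<\dots<y_n$ in $\Sigma\cap J$.

\emph{The exponents.} Let $x\in\Sigma\cap J$ be a Lebesgue point of $f$. Put
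$k$ consecutive $y_j$ equal to $x+\epsilon u_j$, and fix the others at generic
points of $S$. Let $K$ be the number of eigenvalues from the first of these $k$
to the last, inclusive. Substitute $t=x+\epsilon z$ for the $K-k$ deleted ones
among them. Since $f(x+\epsilon z)\to f(x)$ in $L^1_{\rm loc}(dz)$,
\begin{equation}\label{cluster}
\Delta(y)^\beta I(y)=\epsilon^{K-k+\beta K(K-1)/2}
\big(f(x)^{K-k}V(u)Z(x)+o(1)\big).
\end{equation}
Here $V(u)>0$ is the integral of $\Delta(z_1,\dots,z_K)^\beta$ over the deleted
$z_i$, with the other $z_i$ equal to the $u_j$. The factor $Z(x)>0$ is the
integral over the remaining variables with all $K$ eigenvalues placed at $x$.

Choose $x$ with $f(x)>0$, and compare powers of $\epsilon$ in \eqref{fact} and
\eqref{cluster}. For $k=2$ and $r=i_{j+1}-i_j$ we get
$$
\beta'=r-1+\beta r(r+1)/2,
$$
so $r$ does not depend on $j$. For $k=3$ we get
$3\beta'=2(r-1)+\beta r(2r+1)$. Together these give $(r-1)(\beta r-2)=0$.

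Suppose $r=1$. Then $\beta'=\beta$ and $p+q>0$, and
$I(y)=\int\prod_j\phi_t(y_j)\,d\mu(t)$. Here $\mu$ is absolutely continuous, and
$\phi_t(y)$ equals $\prod_i|y-t_i|^\beta$ if exactly $p$ of the $t_i$ lie below
$y$, and $0$ otherwise. Take $y<y'$ in $\Sigma\cap J$. Then \eqref{fact},
extended by continuity to coincident points, gives equality in the
Cauchy--Schwarz inequality for $\phi_t(y)$ and $\phi_t(y')$ with respect to
$\phi_t(y)^{n-2}d\mu$. So $\prod_i(y'-t_i)^2/(y-t_i)^2$ is constant on a set of
positive measure, which is impossible. Thus $r\ge2$, $\beta=2/r$ and
$\beta'=2r$.

\emph{Continuity.} If $(c,c')$ were a bounded component of
$\R\setminus\Sigma$, then $y_1=c$, $y_2=c'$ would give $I(y)=0$, contrary to
\eqref{fact}. So $J\subset\Sigma$. From now on take $k=n$, so that
$K=r(n-1)+1$ and
$$
Z(x)=\int_{t_1<\dots<t_p<x<t_{p+1}<\dots<t_{p+q}}
\prod_if(t_i)|x-t_i|^{\beta K}\,|\Delta(t)|^\beta\,dt .
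$$
By \eqref{fact} and \eqref{cluster}, at every Lebesgue point in $J$,
\begin{equation}\label{diag}
f(x)^{m(n-1)}Z(x)=C\,h(x)^n .
\end{equation}
Hence $f$ has a continuous positive version on $J$.

\emph{Smoothness.} By \eqref{diag} it suffices to show that $f\in C^k(J)$
implies $Z,h\in C^{k+1}(J)$. Fix $x_0\in J$, and a smooth function $\chi$ with
compact support in $J$ that equals $1$ near $x_0$. For $x$ near $x_0$ and small
$\tau$, substitute $t_i=s_i+\tau\chi(s_i)$ in $Z(x+\tau)$. The domain no longer
depends on $\tau$. The Jacobian and the ratios
$$
\frac{t_j-t_i}{s_j-s_i},\qquad \frac{x+\tau-t_i}{x-s_i}
$$
are close to $1$, and are smooth in $(x,\tau)$ with bounded derivatives. We may
thus differentiate $k$ times at $\tau=0$, and obtain
$$
Z^{(k)}(x)=\int_{s_1<\dots<s_{p+q}}B(s,x)\prod_{i\le p}(x-s_i)_+^{\beta K}
\prod_{i>p}(s_i-x)_+^{\beta K}\,ds .
$$
Here $B$ and each of its $x$-derivatives are bounded by a constant times
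$\prod_if(s_i)|\Delta(s)|^\beta$. Every positive power of $x_+=\max(x,0)$ has a
locally integrable derivative, and $f$ is bounded near $x_0$. So $Z^{(k)}$ is
$C^1$. The same argument applies to $I$ as a function of $y_1$, with $\chi$
supported to the left of $y_2$, and gives $h\in C^{k+1}(J)$.
\end{proof}

\begin{rem}
The bound $n\ge3$ is sharp. For any $\beta$, the least and greatest eigenvalues
for the weight $1$ on $(0,1)$ have density proportional to a power of
$y_2-y_1$.
\end{rem}

\section{Linear fractional transformations}\label{s:lft}

As in \cite{FR}, we want to treat $\infty$ like any other point. Assume
\eqref{hyp}, and define on $J$
\begin{equation}\label{Q}
Q=(g/f^r)^{1/2},\qquad D=p+q+m .
\end{equation}
Let $x=(a_1\xi+a_2)/(a_3\xi+a_4)$, with real coefficients and determinant $1$,
and put $\lambda(\xi)=a_3\xi+a_4$. Then $dx=\lambda(\xi)^{-2}d\xi$ and
$x-x'=(\xi-\xi')/(\lambda(\xi)\lambda(\xi'))$. In the variable $\xi$, the
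functions $f$, $g$ and $Q$ are therefore replaced by
\begin{equation}\label{lft}
|\lambda|^{-2(N-1)/r-2}f(x),\qquad
|\lambda|^{-2r(n-1)-2}g(x),\qquad
|\lambda|^{D}Q(x).
\end{equation}

The substitution preserves cyclic order. So \eqref{hyp} continues to hold, with
ranks counted cyclically from the point $o$ that corresponds to $x=\infty$.
Equation \eqref{fact} is an equality of densities and \eqref{diag} is its limit,
so both also continue to hold. The regions to the left and right of a point now
mean the arcs joining it to $o$. If $\xi$ is finite throughout $J$, the cyclic
ranks are the ordinary ones.

\section{Differential equations for the weights}\label{s:ode}

We next expand \eqref{cluster} to order $\epsilon^n$. The coefficients involve
unknown moments of the $p+q$ eigenvalues outside the cluster. These moments
will be eliminated by a suitable linear functional.

Let $K=r(n-1)+1$. For $u_1<\dots<u_n$, let $\E_u$ be the average over
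$z_1<\dots<z_K$ with $z_{r(j-1)+1}=u_j$, the density being proportional to
$\Delta(z)^{2/r}$. Its normalization is $V(u)\propto\Delta(u)^{2r}$, by
Proposition \ref{cont}(I) with $p=q=0$.

Let $\Lambda_j$ be the part of degree $j$ of $\R[\ps_1,\ps_2,\dots]$, where
$\deg\ps_k=k$. We evaluate $G\in\Lambda_j$ on a finite set of variables by
taking $\ps_k$ to be their $k$th power sum. We also need two formal
evaluations. Let $\varepsilon(G)$ be the value at $\ps_k=r/2$ for all $k$, and
let $G\{w\}$ be the value at $\ps_k=w^k-\frac12$. Put
$$
\nu=r(2n-1),\qquad \rho(w)=\frac{w^\nu}{(w-1)^r},\qquad
\ell(G)=\binom\nu m^{-1}\Res_{w=1}\rho(w)\,G\{w\}.
$$

\begin{lem}\label{key}
Let $n\ge2$ and $G\in\Lambda_j$ with $j\le n$. There is a unique
$\tilde G\in\Lambda_j$ with $\E_uG(z)=\tilde G(u)$ for all $u$, and it
satisfies $\ell(\tilde G)=\varepsilon(G)$.
\end{lem}

\begin{proof}
Uniqueness holds because $\ps_1,\dots,\ps_n$ are algebraically independent in
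$n$ variables. The case $j=0$ is clear, and we use induction on $j$. For
$k\ge1$ let
$$
L_k=\Big(\beta K+\big(1-\tfrac\beta2\big)(k+1)\Big)\ps_k
+\frac\beta2\sum_{i=1}^{k-1}\ps_i\ps_{k-i}
+\sum_{i\ge1}i\,\ps_{i+k}\frac{\partial}{\partial\ps_i},
$$
with $\beta=2/r$. Let $\tilde L_k$ be the same operator with $(\beta,K)$
replaced by $(2r,n)$. Direct differentiation gives
$$
\sum_i\frac\partial{\partial z_i}\big(z_i^{k+1}\Delta(z)^\beta G\big)
=\Delta(z)^\beta L_kG,
$$
and likewise for $\tilde L_k$ and $\Delta(u)^{2r}$.

Suppose the lemma holds for some $G\in\Lambda_d$ with $d+k\le n$. Multiply the
last identity by a test function $\chi(u)$ and integrate by parts in all the
$z_i$. There is no boundary term, since $\Delta(z)$ vanishes on the walls. We
get
\begin{align*}
\int\chi\,\E_u(L_kG)\,\Delta(u)^{2r}du
&=-\int\sum_iu_i^{k+1}\frac{\partial\chi}{\partial u_i}\,\tilde G\,\Delta(u)^{2r}du\\
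&=\int\chi\,(\tilde L_k\tilde G)\,\Delta(u)^{2r}du .
\end{align*}
Thus $\E_u(L_kG)=\tilde L_k\tilde G$. Put $b_k=K+m(k+1)/2+r(k-1)/4$. Euler's
identity gives $\varepsilon(L_kG)=(b_k+d)\varepsilon(G)$.

At $\ps_i=w^i-\frac12$, the derivation in $\tilde L_k$ acts on $\tilde G$ as
$(w^{k+1}-w)\partial_w+d$. The remaining part of $\tilde L_k$ is multiplication
by
$$
(k+1+\nu-r)w^k-r\sum_{i=1}^{k-1}w^i-1-\nu+b_k
=\frac{\big((w^{k+1}-w)\rho\big)'}{\rho}+b_k .
$$
A derivative has no residue, so
$\ell(\tilde L_k\tilde G)=(b_k+d)\ell(\tilde G)$. Hence the lemma holds for
$L_kG$.

It remains to show that the spaces $L_k\Lambda_{j-k}$ span $\Lambda_j$ for
$1\le j\le n$. Suppose that a nonzero linear form vanishes on all of them.
Choose a monomial on which it has the largest absolute value, and write it as
$\ps_kG$. In $L_kG$, the first term is this monomial times
$\beta K+(1-\beta/2)(k+1)$. The other terms are monomials with nonnegative
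coefficients, whose sum is $\beta(k-1)/2+j-k$. This sum is strictly smaller,
since $\beta\le1$ and $\beta K>2n-2\ge j$. So the form cannot vanish on $L_kG$,
a contradiction.
\end{proof}

\begin{prop}\label{ode}
Assume \eqref{hyp} and $n\ge p+q+r$. For $0\le k\le m$, the function
$Q_k=Q\,g^{(k)}/g$ is a polynomial of degree at most $D-k$ on $J$. The same
holds after any substitution \eqref{lft}, on each interval contained in the
image of $J$.
\end{prop}

\begin{proof}
The argument is local and does not depend on the position of $o$. Fix $x$ in
the interval, and let $\mu$ be the probability measure on the $p+q$ outer
eigenvalues defined by the integrand of $Z(x)$. Consider the Taylor series
$$
\phi_t(\zeta)=\frac{f(x+\zeta)}{f(x)}\prod_i\Big(1+\frac\zeta{x-t_i}\Big)^{2/r},
\qquad \psi(\zeta)=\frac{g(x+\zeta)}{g(x)} .
$$
For a formal series $\phi=\exp\sum_{k\ge1}a_k\zeta^k$, define
$H_j[\phi]\in\Lambda_j$ by
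$\sum_jH_j[\phi]\zeta^j=\exp\sum_ka_k\ps_k\zeta^k$. On variables $z_i$, this
generating function is $\prod_i\phi(\zeta z_i)$.

Put $y_i=x+\epsilon u_i$, with $|u_i|\le1$, in the equality of densities
\eqref{hyp}. We claim that it becomes
\begin{equation}\label{expand}
\sum_{j=0}^n\epsilon^j\,\E_u\int H_j[\phi_t]\,d\mu(t)
=\prod_i\psi(\epsilon u_i)+O(\epsilon^{n+1}).
\end{equation}
To see this, let $\delta(t)=\min(1,\min_i|x-t_i|)$. Since
$\beta K>2n-2\ge n+1$, we have $\int\delta^{-n-1}d\mu<\infty$. Where
$\delta\ge2\epsilon$, the outer domain is that of $\mu$. The integrand relative
to $\mu$ is then $\prod_i\phi_t(\epsilon z_i)$, with $\phi_t$ read as a
function, and its Taylor remainder is $O((\epsilon/\delta)^{n+1})$. Where
$\delta<2\epsilon$, the true integrand contributes $O(\epsilon^{\beta K})$, and
the Taylor polynomial is itself $O((\epsilon/\delta)^{n+1})$. This proves
\eqref{expand}, the constant being fixed by $\epsilon=0$.

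Thus for $j\le n$ and $G=\int H_j[\phi_t]\,d\mu$, we have
$\tilde G=H_j[\psi]$. The generating function of $\varepsilon(H_j[\phi])$ is
$\phi(\zeta)^{r/2}$, and that of $H_j[\psi]\{w\}$ is
$\psi(w\zeta)\psi(\zeta)^{-1/2}$. Lemma \ref{key} therefore gives
$$
\binom\nu m\int\phi_t(\zeta)^{r/2}d\mu(t)\equiv
\psi(\zeta)^{-1/2}\sum_{k=0}^m\binom\nu{m-k}\frac{\zeta^k\psi^{(k)}(\zeta)}{k!}
\pmod{\zeta^{n+1}}.
$$
After division by $(f(x+\zeta)/f(x))^{r/2}$, this says that
$$
\sum_{k=0}^m\binom\nu{m-k}\frac{\zeta^kQ_k(x+\zeta)}{k!}\equiv
\binom\nu mQ(x)\int\prod_i\Big(1+\frac\zeta{x-t_i}\Big)d\mu(t)
\pmod{\zeta^{n+1}}.
$$
The right side is a polynomial in $\zeta$ of degree at most $p+q$. Hence, for
$p+q<j\le n$ and all $x$,
$$
\sum_{k=0}^m\binom\nu{m-k}\binom jk Q_k^{(j-k)}(x)=0 .
$$
Since $n\ge D+1$, we may take $j=p+q+1,\dots,D+1$. Differentiating $D+1-j$
times gives
$$
\sum_{k=0}^m\binom\nu{m-k}\binom jk Q_k^{(D+1-k)}(x)=0 .
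$$
The left side is a polynomial in $j$ of degree at most $m$, and it has $m+1$
zeros. So $Q_k^{(D+1-k)}=0$ for every $k$.
\end{proof}

\section{The main results}\label{s:main}

We first record the superposition relations.

\begin{thm}\label{main1}
Let $r\ge2$, $n\ge2$, $m=r-1$ and $\eta\in\{0,1\}$. Then
$$
\Dec_r\big(\ME_{2m/r,\,n+\eta}(f_1)\cup\ME_{2/r,\,m(n+1)-\eta}(f_2)\big)
=\ME_{2m,\,n}(g)
$$
for each of the following triples, where $a,b>-1/r$:
$$
\begin{array}{c|ccc}
&\R&(0,\infty)&(0,1)\\ \hline
f_1&e^{-x^2}&x^{a-1/r}e^{-x}&x^{a-1/r}(1-x)^{b-1/r}\\
f_2&e^{-x^2}&x^{a-m/r}e^{-x}&x^{a-m/r}(1-x)^{b-m/r}\\
g&e^{-rx^2}&x^{ra+r-2}e^{-rx}&x^{ra+r-2}(1-x)^{rb+r-2}
\end{array}
$$
On the circle,
$\alt_r(\CE_{2m/r,\,n}\cup\CE_{2/r,\,mn})=\CE_{2m,\,n}$.
\end{thm}

\begin{proof}
The Jacobi and circular cases are (II) and (IV) of Proposition \ref{cont}.
Replacing $x$ by $x/b$ and letting $b\to\infty$ gives the Laguerre case. Putting
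$a=b$, replacing $x$ by $(1+x/\sqrt b)/2$ and letting $b\to\infty$ gives the
Gaussian case. In both limits the three ensembles converge in law, by dominated
convergence, and superposition and decimation are continuous maps.
\end{proof}

\begin{rem}
For $r=2$ these are the relations of \cite{Gu} and \cite{FR}. For $r=3$ they
produce symplectic ensembles. For instance, the Gaussian symplectic ensemble
$\ME_{4,n}(e^{-x^2})$ equals
$$
\Dec_3\big(\ME_{4/3,\,n}(e^{-x^2/3})\cup\ME_{2/3,\,2n+2}(e^{-x^2/3})\big).
$$
\end{rem}

We now classify the decimations of a single ensemble. Two solutions of
\eqref{hyp} will be called equivalent if they differ by constant factors in the
weights, by increasing linear fractional maps with no pole in $J$, or by the
reflection $x\mapsto-x$, which exchanges $p$ and $q$.

\begin{thm}\label{main2}
Let $\beta>0$, let $f$ be any weight, and let $3\le n<N$. Suppose that the
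eigenvalues of $\ME_{\beta,N}(f)$ with ranks $i_1<\dots<i_n$, counted from the
smallest, have law $\ME_{\beta',n}(g)$. Put $p=i_1-1$ and $q=N-i_n$. Then the
ranks have a constant spacing $r\ge2$, and $(\beta,\beta')=(2/r,2r)$.

If moreover $n\ge p+q+r$, then up to equivalence $g=f^rQ^2$, where $f$, $Q$,
$p$ and $q$ are given by one of the following rows:
$$
\begin{array}{c|c|c|l}
J&f&Q&\text{conditions}\\ \hline
(0,1)&x^A(1-x)^B&x^p(1-x)^q&(p,A),\ (q,B)\text{ edge pairs}\\
(0,\infty)&x^Ae^{-x}&x^p&(p,A)\text{ an edge pair},\ q=m\\
\R&e^{-x^2}&1&p=q=m\\
\R&(1+x^2)^{-\alpha}e^{\gamma\arctan x}&(1+x^2)^m&p=q=m
\end{array}
$$
Edge pairs are defined in \eqref{edge}, and in the last row $\gamma\in\R$ and
$2\alpha>1+\beta(N-1)$. Conversely, every row gives a decimation relation, for
all $r\ge2$ and $n\ge2$.
\end{thm}

If all the ranks in a residue class modulo $r$ are kept, then $p,q\le m$, and
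the condition on $n$ holds as soon as $n\ge3r-2$.

\begin{proof}
The first assertion is Proposition \ref{rigid}. Suppose $n\ge p+q+r$. By
Proposition \ref{ode}, $Q$ is a polynomial and $g'/g$ is a rational function,
both with real coefficients.

For $c\in\C$, let $\mu_c$ be the order of vanishing of $Q$ at $c$, and let $e_c$
be the residue of $g'/g$. Call $c$ \emph{irregular} if $g'/g$ has a pole of
order $s\ge2$ there, and \emph{regular} otherwise. For $c=\infty$, use the same
definitions at $\xi=0$ after the substitution $x=-1/\xi$. By \eqref{lft},
\begin{equation}\label{sums}
\sum_c\mu_c=p+q+m,\qquad \sum_ce_c=-2r(n-1)-2 .
\end{equation}
Proposition \ref{ode} says that $Qg^{(k)}/g$ has no pole at $c$ for $k\le m$,
and this includes $c=\infty$. At an irregular point, $g^{(m)}/g$ has a pole of
order $sm$. At a regular point, the coefficient of $(x-c)^{-k}$ in $g^{(k)}/g$
is $e_c(e_c-1)\cdots(e_c-k+1)$. Therefore
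\begin{equation}\label{local}
\begin{aligned}
&c\text{ irregular}\ \Longrightarrow\ \mu_c\ge sm,\\
&c\text{ regular}\ \Longrightarrow\ \mu_c\ge m\ \text{ or }\ e_c\in\{0,1,\dots,\mu_c\}.
\end{aligned}
\end{equation}
In particular, $g'/g$ has no pole where $\mu_c=0$, and $\operatorname{Re}e_c<0$
forces $\mu_c\ge m$.

\emph{The endpoints.} Move $x_-$ to $0$, with $J$ on its right, and put
$$
Z_\kappa(x)=\int_{0<t_1<\dots<t_p<x}\prod_if(t_i)(x-t_i)^\kappa\,\Delta(t)^\beta dt .
$$
In $I(x,y_2,\dots,y_n)$ and in $Z(x)$, the integral over the variables other
than $t_1,\dots,t_p$ has a positive limit as $x\to0$. So $h\asymp Z_\beta$ and
$Z\asymp Z_{\beta K}$ near $0$, and \eqref{diag} gives
\begin{equation}\label{end}
Z_\beta(x)^n\asymp f(x)^{m(n-1)}Z_{\beta K}(x),\qquad \beta K=\beta+2(n-1).
\end{equation}

Suppose that $0$ is regular. Then $f\asymp x^A$, and $A>-1$ by integrability. By
scaling, $Z_\beta\asymp x^\lambda$ and
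$Z_{\beta K}\asymp x^{\lambda+2p(n-1)}$, where $\lambda=p(A+1)+p(p+1)/r$. So
\eqref{end} says that $\lambda=mA+2p$, which is the equation
$$
(p-m)(A+p/r)=0 .
$$
Hence $(p,A)$ is an edge pair, $e_0=rA+2p\ge0$, and $\mu_0=p$.

Suppose that $0$ is irregular. Integrability forces
$\log f\sim-Cx^{1-s}$ with $C>0$. Then $f$ increases near $0$, and
$f(t)\asymp f(x)$ for $x-x^s<t<x$. So
$\log Z_\kappa=p\log f+O(|\log x|)$, and \eqref{end} gives $p=m$. In this case
$\mu_0\ge2m$.

The corresponding statements hold at $x_+$, with $q$ in place of $p$.

\emph{The case $J\ne\R$.} Here $x_-$ and $x_+$ are distinct points of the
projective line. Suppose $x_+$ is irregular, so that $q=m$. By \eqref{sums} and
\eqref{local}, we must have $s=2$, the point $x_-$ is regular, and $\mu_c=0$
elsewhere. Mapping $J$ to $(0,\infty)$ gives the second row. An irregular $x_-$
is handled by reflection.

If both endpoints are regular, the other $\mu_c$ sum to $m$. By \eqref{sums},
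some other point $c$ has $\operatorname{Re}e_c<0$. Hence $\mu_c=m$, the point
$c$ is regular, and no further point has positive $\mu$. Being unique, $c$ is
real or infinite, and it is not in $J$ because $Q>0$ there. Mapping
$(x_-,x_+,c)$ to $(0,1,\infty)$ gives the first row.

\emph{The case $J=\R$.} Suppose $\infty$ is irregular, so that $p=q=m$.
Integrability on both sides of $\infty$ requires $s$ to be odd. By \eqref{sums}
and \eqref{local}, $s=3$ and $Q$ is constant. Then $g'/g$ is linear, which gives
the third row.

If $\infty$ is regular, then $\mu_\infty=p=q$, and the other $\mu_c$ sum to
$p+m\le2m$. Some $c\in\C$ has $\operatorname{Re}e_c<0$. It is not real, and
$\bar c$ has the same property. So $p=q=m$ and $\mu_c=\mu_{\bar c}=m$, and both
points are regular. An affine map takes them to $\pm i$. The two residues are
complex conjugates, which gives the fourth row.

\emph{Sufficiency.} The first row is Proposition \ref{cont}(I). The second and
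third follow by the limits used for Theorem \ref{main1}. For the fourth, put
$x=-\cot(\varphi/2)$ with $0<\varphi<2\pi$. This gives Proposition
\ref{cont}(III), with $A=2\alpha-\beta(N-1)-2$ and with $\gamma/2$ in place of
$\gamma$.
\end{proof}

\begin{rem}
The entries with $p,q\in\{0,m\}$ and $\gamma=0$ are due to Forrester \cite{Fo},
and for $r=2$ go back to \cite{FR}. The edge pairs with $0<p<m$, which exist only
for $r\ge3$, do not appear there, although the pair with $p=m-1$ can also be
reached from \eqref{Fo} by letting $A\downarrow-1$. The weights with
$\gamma\ne0$ do not appear in \cite{Fo} either. Even for $r=2$ they are absent
from the list in the arXiv version of \cite{FR}, where the exponents at $\pm i$
are taken to be equal.
\end{rem}

\section{Random matrix applications}

Each relation above implies relations between gap probabilities. Let
$E_\beta(k;s)$ be the probability of exactly $k$ eigenvalues in $(s,\infty)$,
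for the ensemble of exponent $\beta$ in any one column of Theorem \ref{main1}.
If the union has $M$ eigenvalues in $(s,\infty)$, then its decimation has
$\lfloor M/r\rfloor$. This proves the following.

\begin{prop}
For the ensembles on the line in Theorem \ref{main1},
$$
E_{2m}(k;s)=\sum_{rk\le i+j<r(k+1)}E_{2m/r}(i;s)\,E_{2/r}(j;s),
$$
where the two factors refer to the first and second members of the union.
\end{prop}

We can also pass to the soft edge. Ram\'irez, Rider and Vir\'ag
\cite[Theorem 1.1]{RRV} proved that, for $\ME_{\beta,N}(e^{-\beta x^2/4})$ and
each fixed $k$, the $k$ largest of the numbers $N^{1/6}(x_i-2\sqrt N)$ converge
jointly in law to the $k$ largest points of a process $\Airy_\beta$.

\begin{prop}
For every $r\ge2$,
$$
\Dec_r\big(\Airy_{2(r-1)/r}\ \cup\ (r-1)^{-2/3}\Airy_{2/r}\big)=\Airy_{2(r-1)} .
$$
\end{prop}

\begin{proof}
Take the Gaussian case of Theorem \ref{main1} with $\eta=0$, and substitute
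$$
x=\sqrt{2mn/r}+\tfrac12\sqrt{2m/r}\;n^{-1/6}\xi .
$$
This is the soft edge scaling for both the first ensemble and the decimated
one. For the second ensemble, the edge differs by $O(n^{-1/2})$, which is
negligible, and the scale is multiplied by $m^{-2/3}(1+o(1))$. The $k$ largest
retained points are a continuous function of the $rk$ largest points of each
ensemble. Now let $n\to\infty$.
\end{proof}

Finally, the new edge pairs give elementary distributions at a hard edge.

\begin{prop}
Let $r\ge2$, $n\ge2$ and $0\le p<r$. For $s>0$, the probability that
$\ME_{2/r,\,rn+p}(x^{-p/r}e^{-x})$ has at most $p$ eigenvalues in $(0,s)$ is
$e^{-rns}$ times a polynomial in $s$ of degree $pn$.
\end{prop}

\begin{proof}
By the second row of Theorem \ref{main2}, this is the probability that
$\ME_{2r,n}(x^pe^{-rx})$ has no eigenvalue in $(0,s)$. After a shift by $s$, it
is proportional to
$$
e^{-rns}\int_{(0,\infty)^n}\prod_j(y_j+s)^pe^{-ry_j}\,\Delta(y)^{2r}\,dy ,
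$$
and the integral is a polynomial of the stated degree.
\end{proof}

\end{document}
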